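\documentclass[letterpaper,11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\Asparse}{\mathcal A_{\mathrm{sparse}}}
\newcommand{\Aapprox}{\mathcal A_{\mathrm{approx}}}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\E}{\mathbb E}

\title{Adversarially Robust Moment Estimation via Noisy Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
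An adversarially robust streaming algorithm must stay accurate when its input is chosen in reaction to its outputs. Ben-Eliezer, Eden, and Onak showed that the moment $F_p$ of a turnstile stream of length $m$ over a universe of size $n$ can be tracked robustly in space $\tO(m^{1/3})$ for $p\le 1$, $\tO(m^{p/(2p+1)})$ for $1\le p\le 2$, and $\tO(m^{p/(2p+1)}n^{1-5/(2p+1)})$ for $p>2$. Their proof switches between two regimes, and rests on three theorems from differential privacy and one from compressed sensing.

We give a short proof whose only substantial outside ingredient is the existence of ordinary, non-robust $F_p$ sketches. The algorithm periodically averages independent estimates of $\ln\max\{F_p,T\}$, for a threshold $T$, and adds Gaussian noise. When the result is small, it reads the vector off its power sums. Robustness follows from one Gaussian integral and the Cauchy--Schwarz inequality. The proof covers every $p\ge0$, and matches or slightly improves the original dependence on each parameter.
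\end{abstract}

\section{Introduction}

A streaming algorithm summarizes a long sequence of updates in little memory. Its usual analysis takes the sequence to be fixed before any coins are tossed, and says nothing when later updates are influenced by earlier answers. \emph{Adversarially robust} algorithms \cite{BJWY20} are those that remain correct under such feedback.

The cost of the generic ways to obtain robustness is governed by the \emph{flip number} $\lambda$, the number of times the target value can change noticeably. Ben-Eliezer, Jayaram, Woodruff, and Yogev \cite{BJWY20} lose a factor of about $\lambda$ in space. Hassidim, Kaplan, Mansour, Matias, and Stemmer \cite{HKMMS20} reduce this to about $\sqrt\lambda$ using differential privacy (DP). For the moments $F_p(v)=\sum_i|v_i|^p$ of a \emph{turnstile} stream, which has deletions as well as insertions, $\lambda$ can be as large as the stream length $m$. Ben-Eliezer, Eden, and Onak \cite{BEO22} got below the resulting $\sqrt m$ overhead with a dense--sparse trade-off: sparse vectors can be recovered exactly, while the moments of dense vectors move slowly.

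Later work has improved the bounds for $p\le2$ by adding machinery. Woodruff and Zhou \cite{WZ24} lowered the exponent for $p\in(1,2)$ by combining the trade-off and its DP tools with heavy hitters and residual estimation. Gribelyuk, Lin, Woodruff, Yu, and Zhou reached polylogarithmic space, first for $p=2$ through a recursive estimator--corrector--learner scheme \cite{GLWYZ26a}, and then for $p\in[0,2]$ through implicit Hilbert space embeddings and kernel regression \cite{GLWYZ26b}. For $p=2$, the dependence on the accuracy is now nearly optimal too \cite{GLL26}. These results are far stronger in terms of $m$, but their arguments are more involved, and their $(1\pm\alpha)$-approximation theorems stop at $p=2$. The proof in \cite{BEO22} is the simplest one we know that covers all $p$. We ask:
\begin{center}
\emph{How much machinery does the dense--sparse bound really need?}
\end{center}
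We derive it from non-robust sketches and three elementary lemmas, two of which take a few lines.

\section{Overview of Our Contribution}

\subsection{Our results}

We reprove the main theorem of \cite{BEO22} using a simpler algorithm. Theorem~\ref{thm:main} gives the dependence on all parameters.

\begin{theorem}[Simplified main result]\label{thm:simple}
Fix $p\ge0$ and $\alpha\in(0,1)$. There is an adversarially robust turnstile algorithm that, with probability $1-o(1)$, outputs a $(1\pm\alpha)$-approximation to $F_p$ after every update. Its space is
\begin{itemize}
\item $\tO(m^{1/3})$ for $p\in[0,1]$,
\item $\tO(m^{p/(2p+1)})$ for $p\in[1,2]$,
\item $\tO(m^{p/(2p+1)}\cdot n^{1-5/(2p+1)})$ for $p>2$.
\end{itemize}
Here $\tO$ hides a factor of $\poly(\alpha^{-1},\log m,\log n)$.
\end{theorem}

\subsection{Our techniques}

We keep the trade-off of \cite{BEO22} and change both parts of its proof.

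\paragraph{A noisy average.}
The core task is to answer $q$ adaptive queries with about $\sqrt q$ copies of a sketch. In \cite{HKMMS20,BEO22} this is done with a private median. The advanced composition theorem shows that the whole interaction is private, and the generalization theorem for DP \cite{DFH15,BNS21} then shows that \emph{most} copies stay accurate.

We make the failure probability of each copy polynomially small, and show that \emph{all} copies stay accurate. This is easier, because it can be checked one copy at a time, with no concentration bound across copies. It also lets us use the mean. As long as every copy is within $\eps$ of the truth, replacing one of $k$ copies by the truth moves the mean by at most $\eps/k$. After the replacement, the adversary learns nothing about that copy and is very unlikely to break it. Over $q$ queries, the shifts have Euclidean length at most $\eps\sqrt q/k$. For $k\ge\sqrt q$, Gaussian noise of magnitude about $\eps$ masks them well enough that a very unlikely event stays unlikely.

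\paragraph{A truncated moment.}
The algorithm of \cite{BEO22} runs a second robust estimator, for the number of non-zero coordinates, to decide when to change regime. We track only $\max\{F_p(v),T\}$. Its logarithm changes slowly on \emph{every} stream, by the triangle inequality, so an occasionally refreshed estimate is valid at all times. A large estimate is already an estimate of $F_p(v)$. A small one certifies that $v$ is sparse, and then its power sums determine it. There are no transitions to analyze, and the compressed sensing algorithm of \cite{GSTV07} is not needed.

\paragraph{Origins of the tools.}
Hiding the coins of the copies is the idea of \cite{HKMMS20}, and Lemma~\ref{lem:query} takes the place of the bounded query lemma of \cite{BEO22}. Adding Gaussian noise to an average is standard in DP \cite{DKM06}. Our integral is the order-two case of its R\'enyi divergence analysis \cite{BS16,Mir17}, where the Cauchy--Schwarz step is known as probability preservation. Feldman and Steinke \cite{FS18} analyze noisy averages in adaptive data analysis by leaving out one sample. Recovery from power sums is classical syndrome decoding. Our contribution is the short route to the theorem that these tools allow.

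\subsection{Pseudocode}

Algorithm~\ref{alg:main} is the moment estimator. All of its randomness lies in the subroutine given as Algorithm~\ref{alg:query}.

\begin{algorithm}[ht]
\caption{Robust estimation of $F_p$}\label{alg:main}
\KwIn{$p\ge0$, dimension $n$, length $m$, $\alpha,\delta\in(0,1)$, threshold $T\ge1$}
$r\gets\max\{1,p\}$; \ $\eps\gets\alpha/6$; \ $B\gets\eps T^{1/r}/r$; \ $q\gets\lceil m/\lceil B\rceil\rceil$\;
$\Aapprox\gets$ Algorithm~\ref{alg:query} with parameters $q,\eps,\delta$, for $f(v)=\ln\max\{F_p(v),T\}$\;
$\Asparse\gets$ the algorithm of Lemma~\ref{lem:sparse} with $K=\lfloor4T\rfloor$\;
\For{$s=1,\ldots,m$}{
Pass the $s$-th update to $\Aapprox$ and $\Asparse$\;
\lIf{$\lceil B\rceil$ divides $s-1$}{$M\gets\exp(\text{answer of }\Aapprox)$}
\lIf{$M>2T$}{output $M$}
\lElse{output $F_p$ of the vector returned by $\Asparse$}
}
\end{algorithm}

\begin{algorithm}[ht]
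\caption{Noisy averaging}\label{alg:query}
\KwIn{$q\in\Z_+$, $\eps>0$, $\delta\in(0,1)$, an oblivious algorithm $\cA$ for $f$ with additive error $\eps$}
$k\gets\lceil\sqrt q\,\rceil$; \ $\sigma\gets\eps/\sqrt{2\ln(4q/\delta)}$; \ $\eta\gets\delta^4/(64q^5)$\;
Run $k$ independent copies of $\cA$ on the stream, each amplified to failure probability $\eta$\;
At each query, answer with the mean of the $k$ estimates plus fresh $N(0,\sigma^2)$ noise\;
\end{algorithm}

\section{Preliminaries}

\subsection{Basic notation and terms}

Let $[n]=\{1,\ldots,n\}$ and $F_p(v)=\sum_{i\in[n]}|v_i|^p$, with the convention $0^0=0$. A vector is \emph{$K$-sparse} if it has at most $K$ non-zero coordinates. Every $v\in\Z^n$ is $F_p(v)$-sparse, since each non-zero coordinate contributes at least $1$ to the sum. A \emph{$(1\pm\alpha)$-approximation} to $x\ge0$ is a number in $[(1-\alpha)x,(1+\alpha)x]$.

\subsection{Oblivious and adversarially robust streaming}

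The model is that of \cite{BEO22}. A vector $v\in\Z^n$ starts at zero and receives $m\le\poly(n)$ updates, each adding $+1$ or $-1$ to one coordinate. Coordinates may become negative. Space is counted in words of $\Theta(\log(mn))$ bits.

The estimate of an \emph{oblivious} algorithm is a function of its random string and the updates read so far. It has failure probability $\eta$ if, for each fixed sequence of at most $m$ updates, the estimate has the promised accuracy with probability at least $1-\eta$. As usual, the median of $O(\log(1/\eta))$ independent runs \emph{amplifies} failure probability $1/10$ to $\eta$.

\begin{definition}[Adversarial robustness \cite{BJWY20}]
An \emph{adversary} chooses each update after seeing all earlier outputs. An algorithm that gives an output after every update is \emph{adversarially robust} with success probability $1-\delta$ if, against every adversary, all $m$ outputs are accurate with probability at least $1-\delta$. A \emph{$q$-query adversary} receives outputs only at $q$ prescribed times.
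\end{definition}

\subsection{Frequency moment estimation}

We use the same classical sketches as \cite{BEO22}.

\begin{theorem}[Oblivious $F_p$-estimation]\label{thm:oblivious}
Fix $p\ge0$ and let $1/\poly(n)\le\beta<1$. There is an oblivious turnstile algorithm that gives a $(1\pm\beta)$-approximation to $F_p$ with failure probability $1/10$. Its space is $\beta^{-2}\polylog n$ for $p=0$ \cite{KNW10b} and for $p\in(0,2]$ \cite{AMS99,KNW10a}, and $\beta^{-2}n^{1-2/p}\polylog n$ for $p>2$ \cite{GW18}.
\end{theorem}

\subsection{Sparse recovery}

\begin{lemma}\label{lem:sparse}
For every $K\in\Z_+$, there is a deterministic streaming algorithm that uses $O(K)$ words and, on request, returns a vector that equals $v$ whenever $v$ is $K$-sparse.
\end{lemma}

\begin{proof}
Let $\ell$ be the least prime above $\max\{n,2m\}$. Maintain the sums $\sum_i v_i\,i^j \bmod \ell$ for $0\le j<2K$. On request, enumerate the $K$-sparse vectors in $\{-m,\ldots,m\}^n$ and return one with these sums, or zero if there is none.

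If two such vectors have the same sums, their difference $d$ has $h\le2K$ non-zero coordinates and satisfies $\sum_i d_i\,i^j\equiv0\pmod\ell$ for $0\le j<h$. This is a square Vandermonde system with nodes distinct modulo $\ell$, so $d\equiv0\pmod\ell$. Since $|d_i|\le2m<\ell$, we get $d=0$.
\end{proof}

\section{Bounded Query Robustness by Noisy Averaging}

\begin{lemma}\label{lem:query}
Let $f:\Z^n\to\R$, and let $\cA$ be an oblivious algorithm that uses $S$ words and estimates $f(v)$ to within additive error $\eps$ with failure probability $1/10$. Then Algorithm~\ref{alg:query} uses $O(S\sqrt q\log(2q/\delta))$ words. Against any $q$-query adversary, with probability at least $1-\delta$, each of its answers is within $2\eps$ of the current value of $f$.
\end{lemma}

\begin{proof}
The space is $O(kS\log(1/\eta))$, as claimed. For correctness, we may fix the adversary's coins. The stream up to the $t$-th query is then a function of the earlier answers $y_1,\ldots,y_{t-1}$. Let $\rho=(\rho_1,\ldots,\rho_k)$ be the random strings of the amplified copies. Say that a copy \emph{errs} at a query if its estimate differs from the true value of $f$ by more than $\eps$. Fix $j\in[k]$ and consider two imaginary games, in which some estimates are replaced before the mean is taken.
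\begin{itemize}
\item In game $P$, the estimate of any copy that errs is replaced by the true value.
\item In game $Q$, the same is done, and the estimate of copy $j$ is \emph{always} replaced by the true value.
\end{itemize}
Let $E_j$ be the event that copy $j$ errs at some query. This is the same set of pairs $(\rho,y)$ in both games, where $y=(y_1,\ldots,y_q)$. In game $Q$, the answers are generated without using $\rho_j$, so the stream is independent of $\rho_j$. Hence $\Pr_Q[E_j]\le q\eta$.

We transfer this bound to game $P$. Let $\varphi$ be the density of $N(0,\sigma^2)$. Given $\rho$, the densities of $y$ in the two games are
\[
P_\rho(y)=\prod_{t=1}^q\varphi(y_t-\mu_t)
\qquad\text{and}\qquad
Q_\rho(y)=\prod_{t=1}^q\varphi(y_t-\nu_t),
\]
where the means $\mu_t,\nu_t$ are functions of $\rho,y_1,\ldots,y_{t-1}$. For equal arguments, the two means differ only in their $j$-th term. That term is the true value in $Q$ and is within $\eps$ of it in $P$, so $|\mu_t-\nu_t|\le\eps/k$. Completing the square, and using $k^2\ge q$,
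\[
\int_\R\frac{\varphi(x-\mu_t)^2}{\varphi(x-\nu_t)}\,dx
= e^{(\mu_t-\nu_t)^2/\sigma^2}\le e^{\eps^2/(q\sigma^2)}.
\]
Integrating out $y_q,y_{q-1},\ldots,y_1$ in this order gives $\int P_\rho^2/Q_\rho\le e^{\eps^2/\sigma^2}=(4q/\delta)^2$ for every $\rho$. By the Cauchy--Schwarz inequality,
\[
\Pr\nolimits_P[E_j]=\E_\rho\int\mathbf 1_{E_j}P_\rho
\le\left(\E_\rho\int\mathbf 1_{E_j}Q_\rho\right)^{1/2}
\left(\E_\rho\int\frac{P_\rho^2}{Q_\rho}\right)^{1/2}
\le\sqrt{q\eta}\cdot\frac{4q}{\delta}=\frac{\delta}{2q}.
\]

Game $P$ does not depend on $j$, and there are $k\le q$ copies. Also, each of the $q$ noise terms exceeds $\eps$ in absolute value with probability at most $2e^{-\eps^2/(2\sigma^2)}=\delta/(2q)$. So with probability at least $1-\delta$, no copy ever errs in game $P$ and all noise terms lie in $[-\eps,\eps]$. In that case every answer is within $2\eps$ of the truth. Moreover, no estimate was replaced, so the real game with the same random strings and noise runs identically.
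\end{proof}

\section{Bounded Change}

\begin{lemma}\label{lem:change}
Let $p\ge0$, $r=\max\{1,p\}$, and $T>0$. One update changes $f(v)=\ln\max\{F_p(v),T\}$ by at most $r/T^{1/r}$.
\end{lemma}

\begin{proof}
One update changes $x=F_p(v)^{1/r}$ by at most $1$. For $p\ge1$ this is the triangle inequality for the $\ell_p$ norm. For $p<1$ it follows from $0\le(a+1)^p-a^p\le1$ for integers $a\ge0$. Finally, $f(v)=r\ln\max\{x,T^{1/r}\}$ is an $(r/T^{1/r})$-Lipschitz function of $x$.
\end{proof}

\section{Proof of the Main Result}

\begin{theorem}[Full version of Theorem~\ref{thm:simple}]\label{thm:main}
Fix $p\ge0$, let $r=\max\{1,p\}$, and let $\alpha,\delta\in(0,1)$. There is an adversarially robust $(1\pm\alpha)$-approximation algorithm for $F_p$ on turnstile streams of length $m$, with success probability $1-\delta$ and space
\[
\left(\frac{rm\log^2(2m/\delta)}{\alpha^5}\right)^{r/(2r+1)}\cdot n^{\max\{0,\,1-5/(2r+1)\}}\cdot\polylog n .
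\]
\end{theorem}

Taking $\delta=1/n$ gives Theorem~\ref{thm:simple}. Table~\ref{table:compare} shows that the bound is at least as good as each detailed bound stated in \cite{BEO22}, where the success probability is $1-\delta-O(n^{-3})$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & & \multicolumn{2}{c|}{\textbf{power of $1/\alpha$}} & \multicolumn{2}{c|}{\textbf{power of $\log\frac{m}{\alpha\delta}$}}\\
\cline{3-6}
$p$ & \textbf{common factor} & here & \cite{BEO22} & here & \cite{BEO22}\\ \hline
$[0,1]$ & $m^{1/3}$ & $\frac53$ & $\frac53$ & $\frac23$ & $\frac53$\\ \hline
$(1,2]$ & $m^{p/(2p+1)}$ & $\frac{5p}{2p+1}$ & $\frac{5p+1}{2p+1}$ & $\frac{2p}{2p+1}$ & $\frac{5p}{2p+1}$\\ \hline
$2$ & $m^{2/5}$ & $2$ & $\frac{11}5$ & $\frac45$ & $\frac43$\\ \hline
$(2,\infty)$ & $(mp)^{p/(2p+1)}n^{1-5/(2p+1)}$ & $\frac{5p}{2p+1}$ & $\frac{5p+1}{2p+1}$ & $\frac{2p}{2p+1}$ & $\frac{10p}{6p+3}$\\ \hline
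\end{tabular}
\caption{Space in Theorem~\ref{thm:main} and in \cite{BEO22}, up to $\polylog n$ factors.}\label{table:compare}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\alpha\ge1/m$, since otherwise the claimed space suffices to store the stream. Let $\eps,B,q,f$ be as in Algorithm~\ref{alg:main}; we choose $T\ge1$ below. Let $S$ be the space in Theorem~\ref{thm:oblivious} for $\beta=\eps/2$. If $F'$ is a $(1\pm\eps/2)$-approximation to $F_p(v)$, then $\ln\max\{F',T\}$ is within $\eps$ of $f(v)$. This supplies the oblivious algorithm that Lemma~\ref{lem:query} requires.

\medskip\noindent\textbf{Correctness.}
Since $\Asparse$ is deterministic, every output of Algorithm~\ref{alg:main} can be computed from the updates so far and the answers of $\Aapprox$ so far. Any adversary for Algorithm~\ref{alg:main} is therefore a $q$-query adversary for $\Aapprox$. By Lemma~\ref{lem:query}, with probability at least $1-\delta$, all answers of $\Aapprox$ have error at most $2\eps$. Assume that this happens.

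Consider any time step. Fewer than $B$ updates have arrived since the latest query, so by Lemma~\ref{lem:change}, $f$ has since moved by at most $Br/T^{1/r}=\eps$. Thus $|\ln M-f(v)|\le3\eps\le\alpha\ln2$, that is,
\begin{equation}\label{eq:track}
2^{-\alpha}\le\frac{M}{\max\{F_p(v),T\}}\le2^{\alpha}.
\end{equation}
If $M>2T$, then by \eqref{eq:track} the maximum exceeds $T$, and so equals $F_p(v)$. The output $M$ is then accurate, because $1-\alpha\le2^{-\alpha}$ and $2^\alpha\le1+\alpha$. If $M\le2T$, then \eqref{eq:track} gives $F_p(v)\le4T$. Hence $v$ is $\lfloor4T\rfloor$-sparse, and the output is exact by Lemma~\ref{lem:sparse}.

\medskip\noindent\textbf{Space complexity.}
Let $L=\log_2(2m/\delta)$ and
\[
T=\left(rmS^2L^2/\alpha\right)^{r/(2r+1)}.
\]
We claim that $O(T)$ words suffice. If $T\ge m$, we store the stream. Otherwise $B\le T<m$, so $q\le2m/B$, and also $q\le m$. Then $\Asparse$ uses $O(T)$ words and $\Aapprox$ uses $O(SL\sqrt q)$ words, where
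\[
S^2L^2q\le\frac{2mS^2L^2}{B}=\frac{12\,rmS^2L^2}{\alpha T^{1/r}}=12\,T^2 .
\]
This proves the claim. For $p\le2$, substituting $S=\alpha^{-2}\polylog n$ into $T$ gives the stated bound. For $p>2$, the additional factor $n^{1-2/p}$ in $S$ contributes $n^{(2p-4)/(2p+1)}=n^{1-5/(2p+1)}$ to $T$.
\end{proof}

\paragraph{Implementation notes.}
Like \cite{BEO22}, we have ignored round-off in real arithmetic. The continuous noise does not require unbounded precision. Suppose that each answer of $\Aapprox$ is rounded to the nearest multiple of $\eps$ before use. The proof is unaffected, as $3.5\eps\le\alpha\ln2$. Knowing an answer to within $\gamma$ determines its rounding unless it lies within $2\gamma$ of a rounding boundary, which has probability $O(\gamma/\sigma)$. So $O(\log(2m/(\alpha\delta)))$ bits of precision reproduce all rounded answers except with probability $\delta$, and halving $\delta$ absorbs this loss.

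The theorem, like the original one, bounds only space, and we have not tried to match the running time of \cite{BEO22}. The enumeration in Lemma~\ref{lem:sparse} can be replaced by Berlekamp--Massey decoding \cite{Mas69}, which takes polynomial time and $O(K)$ words.

\end{document}
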